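\documentclass[11pt]{amsart}
\usepackage[margin=2.45cm]{geometry}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hN}{\widehat{N}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\title{Fundamental Groups of Sasaki-Einstein Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite group is the fundamental group of a compact Sasaki-Einstein manifold, and hence of the link of an isolated log terminal singularity. The examples exist in every sufficiently large odd dimension, in infinitely many homotopy types, and they carry Killing spinors. Secondly, we show that in a fixed dimension the fundamental group has a cyclic subgroup of bounded index, and that for each prime $p$ the largest possible $p$-rank grows linearly with the dimension. For odd $p$, the group $(\Z/p)^{2}$ occurs in dimension $2n+1$ if and only if $n\geq p-1$.
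\end{abstract}

\maketitle

\section{Introduction}

A Sasaki-Einstein manifold is the link of a Ricci-flat K\"ahler cone. Whether a given Sasaki structure can be deformed to an Einstein one is a question of stability. Collins \cite{Collins} showed that the Sasaki-Ricci flow converges to a Sasaki-Einstein metric exactly when the Futaki invariant vanishes and the first positive eigenvalue of a $\bar\partial$ Laplacian stays away from zero. Collins and Sz\'ekelyhidi \cite{CS} later characterized existence by K-stability, and the toric case had been settled by Futaki, Ono and Wang \cite{FOW}. These criteria take the Sasaki structure as given, and do not say which manifolds carry a stable one. Many simply connected examples are now known; see \cite{BG, BGK, CS} and the references therein. Much less is known about the fundamental group. It is finite by Myers' theorem, it is a spherical space form group in dimension three, and it was studied in dimension five by Koll\'ar \cite{Kollar}.

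Is finiteness the only restriction? Neither the Sasaki condition nor the Einstein condition excludes any finite group $G$ by itself. Chen \cite{Chen} observed that $G$ is the fundamental group of a Sasaki manifold, using Serre's theorem that it is the fundamental group of a projective manifold, and the quotients $SU(m)/G$ are Einstein with positive constant. On the other hand, compact K\"ahler-Einstein manifolds with positive constant are simply connected. There is a parallel question for singularities. Every finitely presented group is the fundamental group of the link of an isolated singularity \cite{KK}, while for log terminal singularities the group is finite \cite{Xu, Braun}. A quotient $\C^{m}/G$ by a group without reflections is log terminal, but it is isolated only when $G$ acts freely on the sphere.

Let us indicate why the usual constructions do not apply. Suppose that $G$ acts freely by automorphisms on a quasi-regular Sasaki-Einstein manifold $S$. The leaf space $Z=S/U(1)$ is rationally connected, so every element of $G$ has a fixed point on $Z$. One therefore cannot follow Serre and avoid the fixed points. Each nontrivial element must preserve some Reeb orbits, and must rotate every one of them nontrivially. Nor can one take $G$ inside a torus of automorphisms. Such a torus preserves a closed Reeb orbit, so its finite subgroups which act freely are cyclic. Our main result is that all finite groups occur nonetheless.

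\begin{Theorem}\label{main}
Let $G$ be a finite group generated by $d\geq 2$ elements, and let $n\geq (d-1)|G|+2$. Then there are compact Sasaki-Einstein manifolds $M$ of dimension $2n+1$, with arbitrarily large second Betti number, such that
\begin{enumerate}
\item[{\it (i)}] $\pi_{1}(M)\cong G$;
\item[{\it (ii)}] the cone $C(M)$ carries a parallel holomorphic volume form.
\end{enumerate}
In particular, a group is the fundamental group of a compact Sasaki-Einstein manifold if and only if it is finite.
\end{Theorem}

By part {\it (ii)} and \cite{Bar}, these manifolds are spin and admit real Killing spinors. The cones are affine varieties, and we obtain the converse of the finiteness theorem of Xu and Braun for isolated singularities.

\begin{corollary}\label{klt}
Every finite group is the fundamental group of the link of an isolated, canonical, Gorenstein singularity.
\end{corollary}

The dimension in Theorem~\ref{main} has to depend on $G$. The following restrictions are short consequences of fixed point theorems from algebraic geometry.

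\begin{Theorem}\label{obstruction}
Let $M$ be a compact Sasaki manifold of dimension $2n+1$ with $c_{1}^{B}(M)>0$.
\begin{enumerate}
\item[{\it (i)}] The group $\pi_{1}(M)$ has a cyclic subgroup whose index is bounded in terms of $n$.
\item[{\it (ii)}] If $\pi_{1}(M)$ contains $(\Z/p)^{r}$ for a prime $p$, then $n\geq (p-1)(r-1)$.
\end{enumerate}
\end{Theorem}

Our last theorem shows that the bound in part {\it (ii)} has the correct order of growth in $r$, and that it is exact when $r=2$ and $p$ is odd.

\begin{Theorem}\label{rank}
Let $p$ be a prime.
\begin{enumerate}
\item[{\it (i)}] If $r\geq 2$ and $n\geq 8p^{2}r\log p$, then the conclusion of Theorem~\ref{main} holds for $G=(\Z/p)^{r}$.
\item[{\it (ii)}] If $p$ is odd, then $(\Z/p)^{2}$ is the fundamental group of a compact Sasaki-Einstein manifold of dimension $2n+1$ if and only if $n\geq p-1$.
\end{enumerate}
\end{Theorem}

We do not determine the least dimension in which a general finite group occurs.

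The proof of Theorem~\ref{main} starts from the theorem of Auslander and Kuranishi \cite{AK} that every finite group is the holonomy group of a flat manifold, and so acts freely on a torus by affine maps. We extend such an action to a toric Calabi-Yau cone, keeping the cone smooth and the action free away from the vertex. The metric is then supplied by \cite{FOW}. The paper is organized as follows. In \S2 we recall the facts we need about toric cones, and reduce the problem to finding a lattice polytope with three properties. In \S3 we study these properties modulo a prime, where they can be arranged by subdividing a simplicial complex. In \S4 we assemble the solutions at the different primes into a convex lattice polytope. We prove Theorem~\ref{main} in \S5, Theorem~\ref{obstruction} in \S6, and Theorem~\ref{rank} in \S7.

\section{Toric Sasaki-Einstein Manifolds and Affine Actions}

We refer to \cite{BG} for Sasaki geometry and to \cite{CLS} for toric varieties. A Riemannian manifold $(S^{2n+1},g)$ is Sasaki if $C(S)=(\R_{>0}\times S, dr^{2}+r^{2}g)$ is K\"ahler, and its Reeb field is $\xi=J(r\partial_{r})$. It is Einstein precisely when the cone is Ricci-flat. In that case $Ric^{T}=(2n+2)g^{T}$, and so $c_{1}^{B}(S)>0$.

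Let $N$ be a lattice of rank $n\geq 2$. We put $\hN=N\oplus\Z$, call the last coordinate the height, and identify $N$ with $N\oplus 0$. For $x\in N$ we write $\hat{x}=(x,1)$. Let $P\subset N_{\R}$ be a simplicial lattice polytope of dimension $n$, with vertex set $\cV$. By a face of $P$ we mean a proper face, possibly empty, and we identify a face with its set of vertices. The cone $\mathcal{C}\subset\hN_{\R}$ over $P\times\{1\}$ defines an affine toric variety $X$ with torus $\hN_{\C}/\hN$. Let $X^{*}$ be the complement of its fixed point. It is the union, over the faces $\tau$, of the orbits
\begin{equation*}
O(\tau)=\hN_{\C}\big/\big(\hN+\Span_{\C}\{\hat{x}:x\in\tau\}\big).
\end{equation*}
If $z_{0},\dots,z_{n}$ are integral coordinates on $\hN_{\C}$, with $z_{0}$ the height, then
\begin{equation*}
\Omega=e^{2\pi \sqrt{-1}z_{0}}\,dz_{0}\wedge\dots\wedge dz_{n}
\end{equation*}
extends to a generator of the canonical sheaf of $X$. Consider the following conditions.
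\begin{enumerate}
\item[(U)] For every facet $\sigma$, the vectors $\hat{x}$, $x\in\sigma$, are part of a basis of $\hN$.
\item[(S)] The vectors $\hat{x}$, $x\in\cV$, generate $\hN$.
\end{enumerate}

\begin{Lemma}\label{topology}
If (U) and (S) hold, then $X^{*}$ is smooth and simply connected, and $H_{2}(X^{*},\Z)$ is the kernel of the map $\Z^{\cV}\rightarrow\hN$ given by the vectors $\hat{x}$.
\end{Lemma}
\begin{proof}
Let $Y\subset\C^{\cV}$ consist of the points whose set of vanishing coordinates is a face. By the quotient construction \cite[\S5.1]{CLS}, $X^{*}=Y/Q$, where $Q$ is the kernel of $(\C^{*})^{\cV}\rightarrow\hN_{\C}/\hN$. Condition (U) implies that $Q$ acts freely, and (S) that $Q$ is connected. The complement of $Y$ is a union of linear subspaces of complex codimension at least two, so $Y$ is $2$-connected. Hence $\pi_{1}(X^{*})=0$ and $H_{2}(X^{*},\Z)=\pi_{2}(X^{*})=\pi_{1}(Q)$.
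\end{proof}

All of the analysis we need is contained in the next theorem. Part {\it (i)} is due to Martelli, Sparks and Yau \cite{MSY} and Futaki, Ono and Wang \cite{FOW}. Part {\it (ii)} is the Sasaki form of the theorems of Bando-Mabuchi and Matsushima; see \cite{CFO, NS} and the appendix of \cite{DS}.

\begin{Theorem}\label{known}
Assume that $P$ satisfies (U).
\begin{enumerate}
\item[{\it (i)}] The function $\xi\mapsto\int_{\mathcal{C}^{\vee}}e^{-\langle m,\xi\rangle}dm$ has a unique minimum among the interior points of $\mathcal{C}$ of height $n+1$. There is a Ricci-flat K\"ahler cone metric on $X^{*}$ whose Reeb field is this minimizer $\xi$.
\item[{\it (ii)}] Let $A$ be the linear algebraic group of automorphisms of $X$ preserving $\xi$. Its identity component $A_{0}$ acts transitively on the Ricci-flat K\"ahler cone metrics with Reeb field $\xi$. Moreover, $A_{0}$ is the complexification of the identity component of the group of holomorphic isometries of any one of them.
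\end{enumerate}
\end{Theorem}

We now bring in the finite group $G$. For $g\in G$ of prime order $p$, write $\Nm_{g}=1+g+\dots+g^{p-1}$.

\begin{definition}
An affine datum for $G$ is a lattice $N$ of rank $n\geq2$, with an injective homomorphism $G\rightarrow SL(N)$ and a map $a:G\rightarrow N_{\Q}$ such that
\begin{equation*}
a(gh)-a(g)-g\,a(h)\in N\quad\text{ for all }g,h\in G.
\end{equation*}
For $g$ of prime order we set $c_{g}=\Nm_{g}a(g)$. This is an element of the fixed lattice $N^{g}$.
\end{definition}

We let $G$ act trivially on the second summand of $\hN$. The formula $z\mapsto gz+a(g)$ defines an action of $G$ on the torus $\hN_{\C}/\hN$. If $P$ is invariant under the linear action, this extends to an action on $X$, which we call the \emph{affine action}. Our third condition is the following.
\begin{enumerate}
\item[(F)] If $g$ has prime order and preserves a face $\tau$, then $g$ fixes each vertex of $\tau$, and
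\begin{equation*}
c_{g}\notin \sum_{x\in\tau}\Z\hat{x}+\Nm_{g}\hN.
\end{equation*}
\end{enumerate}

\begin{prop}\label{polytope to metric}
Let $(N,a)$ be an affine datum, and let $P$ be a $G$-invariant simplicial lattice polytope satisfying (U), (S) and (F). Then the affine action on $X^{*}$ is free, and $X^{*}/G$ is the cone over a compact Sasaki-Einstein manifold $M^{2n+1}$ with
\begin{equation*}
\pi_{1}(M)\cong G,\qquad b_{2}(M)=|\cV/G|-\rank\hN^{G}.
\end{equation*}
The form $\Omega$ descends to a parallel form on $C(M)$.
\end{prop}
\begin{proof}
If the action is not free, some $g$ of prime order $p$ fixes a point of an orbit $O(\tau)$. Then $g\tau=\tau$, and
\begin{equation*}
(g-1)z+a(g)=m+y
\end{equation*}
for some $z\in\hN_{\C}$, $m\in\hN$ and $y\in\Span_{\C}\{\hat{x}:x\in\tau\}$. By (F) we have $gy=y$, so applying $\Nm_{g}$ gives $c_{g}=\Nm_{g}m+py$. In particular $py\in\hN$, and (U) shows that $py\in\sum_{x\in\tau}\Z\hat{x}$. This contradicts (F).

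The minimizer $\xi$ in Theorem~\ref{known} is unique, and so is fixed by the linear action of $G$. Translations of the torus also preserve $\xi$. Thus the affine action embeds $G$ in $A$. Let $I\subset A$ be the compact group of holomorphic isometries of one Ricci-flat cone metric with Reeb field $\xi$. By Theorem~\ref{known} part {\it (ii)}, $A=A_{0}I$ and $I\cap A_{0}$ is a maximal compact subgroup of $A_{0}$. It follows that $I$ is a maximal compact subgroup of $A$. Since $A$ has finitely many components, $G$ is conjugate to a subgroup of $I$. Hence $G$ preserves a Ricci-flat K\"ahler cone metric on $X^{*}$. It acts freely on the link $S$ of this metric, which is simply connected by Lemma~\ref{topology}. We take $M=S/G$.

Translations are homotopic to the identity, so $G$ acts on $H_{2}(S,\Q)\subset\Q^{\cV}$ by permuting the vertices. Taking invariants in Lemma~\ref{topology} gives $b_{2}(M)$. Finally, $G$ preserves $\Omega$, because $\det g=1$ and $a(g)$ has height zero. The function $\log|\Omega|^{2}$ is pluriharmonic, and it is invariant under dilations since $\xi$ has height $n+1$. By the maximum principle it is constant, and therefore $\Omega$ is parallel.
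\end{proof}

\section{Subdivisions and Labellings}

In this section we ignore convexity, and study conditions (U) and (F) one prime at a time.

\begin{definition}
A $G$-complex is a finite simplicial complex $K$ with an action of $G$, such that distinct vertices of a face always lie in distinct orbits.
\end{definition}

In a $G$-complex the stabilizer $G_{\sigma}$ of a face $\sigma$ fixes each vertex of $\sigma$, and no face contains two different translates of $\sigma$. If $|\sigma|\geq2$, we can therefore make the stellar subdivisions at all the translates of $\sigma$ at once. We call this the \emph{subdivision with centre $\sigma$}. It removes the faces which contain a translate of $\sigma$. It adds a vertex $w$ with stabilizer $G_{\sigma}$, the faces
\begin{equation}\label{new faces}
\rho\cup\{w\}\cup\beta,\qquad \rho\subsetneq\sigma,\quad \beta\text{ in the link of }\sigma,
\end{equation}
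and the translates of these. The result is again a $G$-complex. The face~(\ref{new faces}) has the same stabilizer as $\sigma\cup\beta$, and has at most as many vertices.

Let $V$ be a finite dimensional representation of $G$ over a field. A \emph{system of labels} assigns to each subgroup $H$ a subset $E_{H}\subset V^{H}$, such that $gE_{H}=E_{gHg^{-1}}$, and $E_{H}\subset E_{H'}$ whenever $H'\subset H$. A \emph{labelling} of $K$ is an equivariant map $\lambda$ from the vertices of $K$ to $V\setminus\{0\}$ with $\lambda(v)\in E_{G_{v}}$. A face $\sigma$ is \emph{independent} if the family $(\lambda(v))_{v\in\sigma}$ is linearly independent.

The next lemma is an equivariant form of the ``bad simplex'' argument used in homological stability (cf. \cite[\S2]{GRW}). It is important for us that only stellar subdivisions appear, since these preserve projectivity of fans.

\begin{Lemma}\label{subdivision}
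Let $K$ be a $G$-complex with a labelling $\lambda$. Assume that
\begin{equation}\label{room}
|\sigma|\leq\dim\Span E_{G_{\sigma}}\quad\text{ for every nonempty face }\sigma.
\end{equation}
Then there is a finite sequence of subdivisions of $K$, and an extension of $\lambda$ to a labelling of the resulting complex $K'$, for which every face of $K'$ is independent. Every independent face of $K$ remains a face of $K'$.
\end{Lemma}
\begin{proof}
We use induction on the largest number $k$ of vertices in a face, treating all groups and systems of labels together. If $k\leq1$ there is nothing to prove. Note that subdivisions preserve~(\ref{room}) and do not increase $k$.

Call a nonempty face \emph{redundant} if the label of each of its vertices lies in the span of the labels of its other vertices. A redundant face has at least two vertices, and every dependent face contains a redundant one. It suffices to show that we can lower the number of redundant faces while removing only dependent faces.

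Let $\sigma$ be a redundant face which is maximal under inclusion. Let $H=G_{\sigma}$, let $L$ be the link of $\sigma$, and let $W=\Span\lambda(\sigma)$. Then $W\subset\Span E_{H}$ and $\dim W\leq|\sigma|-1$. Every face of $L$ is independent modulo $W$. Indeed, if $\beta\in L$ were the support of a nontrivial relation modulo $W$, then $\sigma\cup\beta$ would be redundant.

Let $B$ be the cone over $L$ with apex $w$. It is an $H$-complex whose faces have at most $k-|\sigma|+1<k$ vertices. The images $\bar{E}_{H'}$ of the sets $E_{H'}$, for $H'\subset H$, form a system of labels in $V/W$. For $\beta\in L$, possibly empty, the stabilizer of $\beta$ in $H$ is $H'=G_{\sigma\cup\beta}$, and
\begin{equation*}
\dim\Span\bar{E}_{H'}\geq|\sigma|+|\beta|-\dim W\geq|\beta|+1.
\end{equation*}
Thus $B$ satisfies~(\ref{room}). Taking $\beta=\emptyset$, we see that $\bar{E}_{H}$ has a nonzero element, which we use to label $w$. The vertices of $L$ keep their labels modulo $W$. By induction, $B$ can be subdivided to an $H$-complex $B'\supset L$ whose faces are all independent in $V/W$. For one vertex $v$ in each $H$-orbit of vertices of $B'$ outside $L$, lift the label to $E_{H_{v}}$. The lift is fixed by $H_{v}$, so it extends equivariantly.

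We transfer this to $K$. The subdivision with centre $\sigma$ replaces the join $\sigma*L$ by $\partial\sigma*B$, and likewise for its translates. Since $L\subset B'$, no centre used in passing from $B$ to $B'$ is a face of $L$. Each of these centres therefore contains a new vertex, so its star lies in a single copy of the join and its stabilizer lies in $H$. Subdividing with the same centres, we replace each translate of $\partial\sigma*B$ by a translate of $\partial\sigma*B'$. We label the translates equivariantly.

The only faces of $K$ which have been removed are those containing a translate of $\sigma$, and these are dependent. Every new face is a translate of some $\rho\cup\beta$, with $\rho\subsetneq\sigma$ and $\emptyset\neq\beta\in B'$. It is not redundant, because $\lambda(\rho)\subset W$ and $\beta$ is independent modulo $W$. The number of redundant faces has thus gone down.
\end{proof}

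Now fix an affine datum $(N,a)$. We call a $G$-complex $K$ a \emph{$G$-sphere} if it is the complex of cones of a $G$-invariant, smooth, projective fan in $N_{\R}$. Invariant smooth projective fans exist by \cite[Th\'eor\`eme 1]{CHS}. The barycentric subdivision of such a fan is a $G$-sphere, since the vertices of any one of its faces come from cones of different dimensions. A subdivision of a $G$-sphere corresponds to blowing up disjoint orbit closures, and so is again a $G$-sphere.

Let $u_{v}\in N$ be the primitive generator of the ray corresponding to a vertex $v$. For a face $\sigma$, the vectors $u_{v}$, $v\in\sigma$, are independent and fixed by $G_{\sigma}$. Hence
\begin{equation}\label{face size}
|\sigma|\leq\rank N^{G_{\sigma}}.
\end{equation}
In particular, facets have trivial stabilizer.

For a prime $p$, put $V_{p}=\hN/p\hN$. The sublattice $N^{H}$ is saturated, so $N^{H}/p:=N^{H}/pN^{H}$ is a subspace of $N/pN$. The following notion is modelled on the characteristic functions of Davis and Januszkiewicz \cite{DJ}.

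\begin{definition}\label{p labelling}
A $p$-labelling of a $G$-sphere $K$ is an equivariant map $\lambda$ from its vertices to $V_{p}$ such that
\begin{enumerate}
\item[{\it (i)}] $\lambda(v)=\hat{x}$ for some $x\in N^{G_{v}}/p$;
\item[{\it (ii)}] every face is independent;
\item[{\it (iii)}] if $g$ has order $p$ and fixes a face $\tau$, possibly empty, then $c_{g}\notin\Span\lambda(\tau)+\Nm_{g}V_{p}$.
\end{enumerate}
\end{definition}

If $p$ does not divide $|G|$ then {\it (iii)} is vacuous, and $\lambda(v)=\hat{u}_{v}$ is a $p$-labelling because the fan is smooth.

\begin{Lemma}\label{extension}
Let $\lambda$ be a $p$-labelling of $K$, and let $K'$ be the subdivision with centre $\sigma$.
\begin{enumerate}
\item[{\it (i)}] If $p$ is odd, then $\lambda$ extends to a $p$-labelling of $K'$.
\item[{\it (ii)}] If $\sigma$ is a facet, then for any $p$, $\lambda$ extends to a $p$-labelling of $K'$ whose values span $V_{p}$.
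\end{enumerate}
\end{Lemma}
\begin{proof}
For odd $p$, every element of $\F_{p}$ is a sum of two nonzero elements. We can therefore choose nonzero $t_{v}\in\F_{p}$, $v\in\sigma$, with sum $1$, and set $\lambda(w)=\sum t_{v}\lambda(v)$. The face~(\ref{new faces}) is then independent. It has the same stabilizer as $\sigma\cup\beta$, and its labels lie in $\Span\lambda(\sigma\cup\beta)$. This proves {\it (i)}.

If $\sigma$ is a facet, all the new faces have trivial stabilizer. The vectors of height one span $V_{p}$, so one of them lies outside the hyperplane $\Span\lambda(\sigma)$. We take it to be $\lambda(w)$.
\end{proof}

\section{From Labellings to Lattice Polytopes}

The purpose of this section is to prove the following local-to-global statement.

\begin{Theorem}\label{realization}
Let $(N,a)$ be an affine datum of rank $n$. Suppose that some $G$-sphere admits a $p$-labelling for every prime $p$ dividing $|G|$. Then there are $G$-invariant simplicial lattice polytopes in $N_{\R}$ satisfying (U), (S) and (F), with arbitrarily many orbits of vertices. In particular, the conclusion of Theorem~\ref{main} holds for $G$ in dimension $2n+1$.
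\end{Theorem}

The reason is that a facet gives only $n$ vectors in a lattice of rank $n+1$, so that (U) fails in codimension two. Conditions of this kind can be imposed by an elementary sieve. The next lemma is of a standard type (cf. \cite{Ekedahl}), and we include the proof.

\begin{Lemma}\label{sieve}
Let $\Lambda$ be a lattice, and $U\subset\Lambda_{\R}$ a nonempty open set invariant under positive scaling. Let $\mathcal{F}_{1},\dots,\mathcal{F}_{m}$ be finite sets of integral polynomials on $\Lambda$, such that the common zero set of each $\mathcal{F}_{i}$ has codimension at least two in $\Lambda_{\C}$. Suppose that for every prime $q$ we are given a point $x_{q}\in\Lambda/q\Lambda$ which is not a common zero of any $\mathcal{F}_{i}$. Then, for any finite set of primes $\Pi$, there is $x\in\Lambda\cap U$ such that $x\equiv x_{q}$ modulo $q$ for $q\in\Pi$, and
\begin{equation*}
\gcd\{F(x):F\in\mathcal{F}_{i}\}=1\quad\text{ for every }i.
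\end{equation*}
\end{Lemma}
\begin{proof}
Let $f$ be a product of nonzero polynomials, one from each $\mathcal{F}_{i}$. Let $e$ be its degree and $f_{e}$ its leading homogeneous part. Choose $y\in\Lambda\cap U$ with $f_{e}(y)\neq0$. Enlarge $\Pi$ to include the primes which are at most $e$ or divide $f_{e}(y)$.

Let $\mathcal{B}$ be the union of the common zero sets. Then $\mathcal{B}+\C y$ lies in a hypersurface. Congruence classes are Zariski dense, so there is $x^{0}\in\Lambda$ outside this hypersurface with $x^{0}\equiv x_{q}$ modulo $q$ for all $q\in\Pi$. For each $i$, the polynomials $F(x^{0}+ty)\in\Z[t]$, $F\in\mathcal{F}_{i}$, have no common complex root. The ideal they generate therefore contains an integer $R_{i}\neq0$.

If $q\notin\Pi$, then $f(x^{0}+ty)$ has degree $e<q$ modulo $q$, and so is nonzero at some $t_{q}\in\F_{q}$. Choose a large positive integer $t$, divisible by the primes of $\Pi$, with $t\equiv t_{q}$ modulo $q$ for each $q\notin\Pi$ dividing $R_{1}\cdots R_{m}$. Then $x=x^{0}+ty$ satisfies the arithmetic conditions. It lies in $U$ because $x/t$ is close to $y$.
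\end{proof}

The vertices of our polytope are confined to fixed subspaces, so the codimension needs to be checked.

\begin{Lemma}\label{codim}
Let $W_{1},\dots,W_{n}\subset N_{\C}$ be subspaces, and suppose that $N_{\C}$ has a basis $u_{1},\dots,u_{n}$ with $u_{i}\in W_{i}$. Then the set of $(x_{1},\dots,x_{n})\in\prod W_{i}$ for which $\hat{x}_{1},\dots,\hat{x}_{n}$ are dependent has codimension at least two.
\end{Lemma}
\begin{proof}
This set lies in the zero set of $D=\det(x_{1},\dots,x_{n})$, which is a nonzero polynomial on $\prod W_{i}$. Suppose that it contains an irreducible hypersurface $Y$. Then $Y$ is a component of $\{D=0\}$, and so is preserved by the connected group of scalings $(x_{i})\mapsto(t_{i}x_{i})$.

The polynomial $D$ is multilinear, hence square-free, and so $dD\neq0$ at some point $(x_{i})$ of $Y$. At that point the matrix $(x_{1},\dots,x_{n})$ has corank exactly one, since otherwise all its cofactors would vanish. Let $\sum b_{i}x_{i}=0$ be the nontrivial relation, which is unique up to scale. The vectors $(t_{i}x_{i},1)$ are dependent only if $\sum b_{i}/t_{i}=0$. This cannot hold for all $t\in(\C^{*})^{n}$.
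\end{proof}

\begin{proof}[Proof of Theorem~\ref{realization}]
The given $G$-sphere has a $q$-labelling for every prime $q$, by the observation following Definition~\ref{p labelling}. Fix $s\geq2$, and make $s$ successive subdivisions whose centres are facets. Each one adds an orbit of vertices. Let $K$ be the resulting $G$-sphere. By Lemma~\ref{extension} part {\it (ii)}, for every $q$ it has a $q$-labelling $\lambda_{q}$ whose values span $V_{q}$.

Let $\Lambda$ be the lattice of equivariant maps $v\mapsto x_{v}$ from the vertices of $K$ to $N$. It is the direct sum of the lattices $N^{G_{v}}$ over a set of orbit representatives. Thus $\lambda_{q}$ defines a point of $\Lambda/q\Lambda$.

Let $U\subset\Lambda_{\R}$ be the set of $x$ for which the $x_{v}$ are the vertices of a simplicial $n$-polytope with boundary complex $K$. It is open and invariant under positive scaling. To see that it is nonempty, recall that a projective fan has a strictly convex piecewise linear function $h$ which is positive away from the origin. We may average $h$ over $G$, and then $x_{v}=u_{v}/h(u_{v})$ defines a point of $U$.

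For each facet $\sigma$, let $\mathcal{F}_{\sigma}$ be the set of $n\times n$ minors of the matrix $(\hat{x}_{v})_{v\in\sigma}$. The vertices of $\sigma$ lie in distinct orbits, so the $x_{v}\in N_{\C}^{G_{v}}$, $v\in\sigma$, vary independently. By Lemma~\ref{codim}, the common zero set of $\mathcal{F}_{\sigma}$ has codimension at least two.

Let $\mathcal{F}_{0}$ be the set of $(n+1)\times(n+1)$ minors of the matrix formed by all the $\hat{x}_{v}$. Let $\sigma_{0}$ be the centre of the first of our $s$ subdivisions, and let $w_{1},w_{2}$ be vertices added in the first and second. They have trivial stabilizers, and the elements of $\sigma_{0}\cup\{w_{1},w_{2}\}$ lie in distinct orbits. At a common zero of $\mathcal{F}_{0}$, either the $\hat{x}_{v}$, $v\in\sigma_{0}$, are dependent, or they span a hyperplane containing both $\hat{x}_{w_{1}}$ and $\hat{x}_{w_{2}}$. The first case has codimension at least two by Lemma~\ref{codim}. So does the second, since $x_{w_{1}}$ and $x_{w_{2}}$ vary freely in $N_{\C}$.

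The point $\lambda_{q}$ is not a common zero of $\mathcal{F}_{0}$, or of any $\mathcal{F}_{\sigma}$. We apply Lemma~\ref{sieve} with $\Pi$ the set of primes dividing $|G|$, and let $P$ be the convex hull of the resulting points $x_{v}$. The coprimality of the minors gives (U) and (S). The first half of (F) holds because $K$ is a $G$-complex. The second half follows on reducing modulo the order $p$ of $g$, since $\hat{x}_{v}\equiv\lambda_{p}(v)$. As $s$ was arbitrary, Proposition~\ref{polytope to metric} finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We use the lattice of Auslander and Kuranishi \cite{AK}. Let $\Gamma$ be the Cayley graph of $G$ with respect to $d\geq2$ generators, with base vertex $o$. Its chain groups $C_{1}\cong\Z[G]^{d}$ and $C_{0}\cong\Z[G]$ fit into an exact sequence
\begin{equation*}
0\rightarrow N_{0}\rightarrow C_{1}\xrightarrow{\partial}C_{0}\xrightarrow{\deg}\Z\rightarrow0,\qquad N_{0}=H_{1}(\Gamma,\Z).
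\end{equation*}
Hence $N_{0}\otimes\Q\cong\Q\oplus\Q[G]^{d-1}$, so $N_{0}$ is a faithful $G$-lattice of rank $(d-1)|G|+1$.

For each $g$, choose $\gamma_{g}\in C_{1}$ with $\partial\gamma_{g}=(g-1)o$. Let $\pi:C_{1}\otimes\Q\rightarrow N_{0}\otimes\Q$ be an equivariant projection, and set $a(g)=\pi(\gamma_{g})$. The chain $\gamma_{gh}-\gamma_{g}-g\gamma_{h}$ is an integral cycle, and so $a(gh)-a(g)-g\,a(h)\in N_{0}$. Let $N$ be the direct sum of $N_{0}$, the rank one lattice $\det N_{0}$, and any number of trivial summands $\Z$. Then $(N,a)$ is an affine datum, and its rank can be any $n\geq(d-1)|G|+2$. If $g$ has prime order, then $\Nm_{g}\gamma_{g}$ is a cycle, and so $c_{g}=\Nm_{g}\gamma_{g}$.

\begin{Lemma}\label{functional}
Let $p$ be a prime. For the elements $g\in G$ of order $p$ there are homomorphisms $\phi_{g}:N^{g}\rightarrow\F_{p}$ with the following properties.
\begin{enumerate}
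\item[{\it (i)}] $\phi_{g}(c_{g})=1$ and $\phi_{g}(\Nm_{g}N)=0$.
\item[{\it (ii)}] $\phi_{hgh^{-1}}(hz)=\phi_{g}(z)$ for all $h\in G$.
\item[{\it (iii)}] For any subgroup $H$, the restrictions to $N^{H}$ of the $\phi_{g}$ with $g\in H$ span a space of dimension at most one.
\end{enumerate}
\end{Lemma}
\begin{proof}
We define $\phi_{g}$ on $N_{0}^{g}$, and extend it by zero on the other summands. In a free $\Z[\langle g\rangle]$-module, the kernel of $g-1$ is the image of $\Nm_{g}$, and the kernel of $\Nm_{g}$ is the image of $g-1$. Given $z\in N_{0}^{g}$, we can therefore write
\begin{equation*}
z=\Nm_{g}y,\qquad\partial y=(g-1)w,\qquad y\in C_{1},\ w\in C_{0}.
\end{equation*}
Let $\phi_{g}(z)$ be $\deg w$ modulo $p$. Different choices change $w$ by an element of $\partial C_{1}+\Nm_{g}C_{0}$, so this is well defined. For $z=c_{g}$ we can take $w=o$, and for $z\in\Nm_{g}N_{0}$ we can take $w=0$. This proves {\it (i)}, and {\it (ii)} is clear from the definition. From $g^{j}-1=(g-1)(1+\dots+g^{j-1})$ we also get $\phi_{g}=j\phi_{g^{j}}$ for $0<j<p$.

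For {\it (iii)}, we first claim that if $\langle g,h\rangle\cong(\Z/p)^{2}$, then $\phi_{g}$ vanishes on every $z\in N_{0}$ fixed by both $g$ and $h$. Since $C_{1}$ and $C_{0}$ are free over $\Z[\langle g,h\rangle]$, we can write $z=\Nm_{g}\Nm_{h}y$ and $\partial y=(g-1)w+(h-1)w'$. Then
\begin{equation*}
\partial(\Nm_{h}y)=(g-1)\Nm_{h}w,\qquad\deg\Nm_{h}w=p\deg w,
\end{equation*}
and the claim follows.

Now suppose that $\phi_{g}$ is nonzero on $N^{H}$ for some $g\in H$. By the claim, every element of order $p$ in $H$ which commutes with $g$ lies in $\langle g\rangle$. Take a Sylow $p$-subgroup of $H$ containing $g$. Its centre has an element of order $p$, so $g$ is central in it, and so $\langle g\rangle$ is its only subgroup of order $p$. Every element of order $p$ in $H$ is thus conjugate in $H$ to a power of $g$. By {\it (ii)} and the relation $\phi_{g}=j\phi_{g^{j}}$, all the restrictions in question are multiples of the restriction of $\phi_{g}$.
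\end{proof}

Part {\it (iii)} says that condition (F) costs at most one dimension in each fixed subspace. The height coordinate of $\hN$ gives that dimension back.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $K$ be any $G$-sphere for $(N,a)$, and let $p$ divide $|G|$. We claim that after finitely many subdivisions $K$ has a $p$-labelling. Define
\begin{equation*}
E_{H}=\{\hat{x}\in V_{p}: x\in N^{H}/p,\ \phi_{g}(x)=0\text{ for all }g\in H\text{ of order }p\}.
\end{equation*}
This is a system of labels by Lemma~\ref{functional} part {\it (ii)}. By part {\it (iii)}, the vectors $x$ which occur form a subspace of dimension at least $\rank N^{H}-1$. Therefore
\begin{equation*}
\dim\Span E_{H}\geq\rank N^{H},
\end{equation*}
and~(\ref{room}) follows from~(\ref{face size}). Give every vertex the label $\hat{0}$ and apply Lemma~\ref{subdivision}. The labelling $\lambda$ we obtain satisfies parts {\it (i)} and {\it (ii)} of Definition~\ref{p labelling}. Suppose that $g$ has order $p$ and fixes a face $\tau$. Then $c_{g}$, $\lambda(\tau)$ and $\Nm_{g}V_{p}$ all lie in $(N^{g}/p)\oplus\F_{p}$. The functional $(x,t)\mapsto\phi_{g}(x)$ vanishes on $\lambda(\tau)$ and on $\Nm_{g}V_{p}$, but not on $c_{g}$. Hence $\lambda$ is a $p$-labelling.

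We apply the claim to the primes dividing $|G|$ one after another, leaving $p=2$ until last. By Lemma~\ref{extension} part {\it (i)}, the labellings already constructed extend through all the later subdivisions. We end with a single $G$-sphere which has a $p$-labelling for every $p$ dividing $|G|$, and Theorem~\ref{realization} applies. The last sentence of the theorem follows by Myers' theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{klt}]
Let $X$ be one of the toric varieties just constructed. It is Gorenstein and toric, hence log terminal. Since $G$ acts freely on $X^{*}$, the quotient $X/G$ is log terminal and is smooth away from the vertex. Its canonical sheaf is generated by $\Omega$, so it is Gorenstein and canonical. Its link is $M$.
\end{proof}

\section{Fixed Points and the Proof of Theorem~\ref{obstruction}}

Both parts of Theorem~\ref{obstruction} come from the following observation.

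\begin{Lemma}\label{cyclic}
Let $M^{2n+1}$ be a compact Sasaki manifold with $c_{1}^{B}(M)>0$. Then $G=\pi_{1}(M)$ is finite, and acts with cyclic stabilizers on a smooth, rationally connected, projective variety of dimension $n$. The action need not be faithful.
\end{Lemma}
\begin{proof}
We use some standard deformations, for which see \cite[Chapter 7]{BG}. By the transverse Calabi-Yau theorem we may assume that $Ric^{T}>0$. A $\mathcal{D}$-homothety then gives a metric of positive Ricci curvature, so $G$ is finite. Every Sasaki structure on $M$ is a smooth limit of quasi-regular ones, so we may also assume that $M$ is quasi-regular.

On the universal cover $S$, the Reeb field generates a circle action which commutes with $G$. The quotient $Z=S/U(1)$ is a Fano orbifold, and so is rationally connected by \cite{Zhang}. The stabilizer in $G$ of a point of $Z$ acts freely by rotations on the corresponding Reeb orbit, and is therefore cyclic. An equivariant resolution of $Z$ has the required properties.
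\end{proof}

\begin{proof}[Proof of Theorem~\ref{obstruction}]
Let $Y$ be the variety given by Lemma~\ref{cyclic}. By Prokhorov and Shramov \cite[Theorem 4.2]{PS}, together with Birkar's boundedness theorem \cite{Birkar}, any finite group acting on a rationally connected projective $n$-fold has a subgroup, of index bounded in terms of $n$, with a fixed point. This proves {\it (i)}.

For {\it (ii)} we use divisibility of Chern numbers, in the manner of \cite{Haution, KZ}. Let $E\cong(\Z/p)^{r}$ be a subgroup of $G$, and let $Y'\rightarrow Y$ be the bundle of complete flags in $TY$. Every $E$-orbit in $Y'$ has size divisible by $p^{r-1}$. By the splitting principle, each Chern number of $Y$ is an integral combination of intersection numbers of $E$-linearized line bundles on $Y'$.

Let $\mathcal{L}$ be such a bundle, and let $W\subset Y'$ be a subvariety with stabilizer $H\subset E$. Since $H$ is abelian, it has an eigenvector in the space of rational sections of $\mathcal{L}|_{W}$, and the divisor of this section is $H$-invariant. Summing over $E/H$, we see that the product of $c_{1}(\mathcal{L})$ with an $E$-invariant cycle is represented by an $E$-invariant cycle. The intersection numbers above are therefore degrees of invariant zero-cycles, and so every Chern number of $Y$ is divisible by $p^{r-1}$.

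The power of $p$ in the denominator of the $n$-th Todd polynomial is $p^{\lfloor n/(p-1)\rfloor}$ \cite[Lemma 1.7.3]{Hirzebruch}. Since $\chi(Y,\mathcal{O}_{Y})=1$, the Riemann-Roch theorem gives $r-1\leq n/(p-1)$.
\end{proof}

\section{The Proof of Theorem~\ref{rank}}

Let $G=(\Z/p)^{r}$ with $r\geq2$. The lattice of \S5 has rank exponential in $r$, and we replace it by a smaller one.

\begin{Lemma}\label{random}
Let $J=\lceil8pr\log p\rceil$. There are linear forms $\alpha_{j},\beta_{j}:G\rightarrow\F_{p}$, $1\leq j\leq J$, such that for every linearly independent pair $g,h\in G$, some $j$ satisfies
\begin{equation*}
\alpha_{j}(g)=0,\qquad\alpha_{j}(h)\neq0,\qquad\beta_{j}(g)\neq0.
\end{equation*}
\end{Lemma}
\begin{proof}
Choose the forms independently and uniformly at random. For a given pair, each $j$ works with probability $p^{-1}(1-p^{-1})^{2}\geq1/(4p)$. There are fewer than $p^{2r}$ pairs, and $p^{2r}e^{-J/(4p)}\leq1$.
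\end{proof}

\begin{proof}[Proof of Theorem~\ref{rank} part {\it (i)}]
Let $\zeta=e^{2\pi\sqrt{-1}/p}$ and $N_{0}=\Z[\zeta]^{J}$, where $g$ acts on the $j$-th summand by $\zeta^{\alpha_{j}(g)}$. This action is faithful by Lemma~\ref{random}. Let $a(g)$ have $j$-th component $\beta_{j}(g)/(1-\zeta)$, with $\beta_{j}(g)$ lifted to an integer. Modulo $\Z[\zeta]$, the element $1/(1-\zeta)$ has order $p$ and is fixed by $\zeta$. Adding $\det N_{0}$ and trivial summands as in \S5, we obtain an affine datum $(N,a)$ of any rank $n\geq(p-1)J+1$. Note that $(p-1)J+1\leq8p^{2}r\log p$.

Let $g\neq0$. On each summand $\Nm_{g}$ is either $0$ or multiplication by $p$, so $\Nm_{g}V_{p}=0$. The $j$-th component of $c_{g}$ is $\beta_{j}(g)p/(1-\zeta)$ if $\alpha_{j}(g)=0$, and is zero otherwise. The element $p/(1-\zeta)$ is nonzero modulo $p\Z[\zeta]$, and its class is fixed by $\zeta$. Thus $c_{g}$ is a $G$-invariant vector of $V_{p}$, and Lemma~\ref{random} gives
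\begin{equation}\label{outside}
c_{g}\notin (N^{H}/p)\oplus\F_{p}\quad\text{ whenever }H\supsetneq\langle g\rangle.
\end{equation}
In particular $c_{g}\neq0$ in $V_{p}$. We use the system of labels $E_{H}=\{\hat{x}:x\in N^{H}/p\}$, for which $\dim\Span E_{H}=\rank N^{H}+1$. Starting from any $G$-sphere $K$, we construct a $p$-labelling in three steps.

First, we give every vertex the label $\hat{0}$, and apply Lemma~\ref{subdivision} to make all faces independent.

Next we treat the subgroups $\langle g\rangle$ of order $p$ in turn. The subcomplex $K^{g}$ of faces fixed by $g$ is a $G$-complex, since $G$ is abelian. Consider the representation $V_{p}/\F_{p}c_{g}$, with the system of labels which assigns to $H$ the image of $E_{\langle H,g\rangle}$. The labels have height one, so they remain nonzero. Passing to the quotient lowers dimensions by at most one, so~(\ref{room}) follows from~(\ref{face size}). We apply Lemma~\ref{subdivision} to $K^{g}$, make the same subdivisions in $K$, and lift the new labels equivariantly to the sets $E_{G_{v}}$. Afterwards every face of $K^{g}$ is independent modulo $c_{g}$. By~(\ref{outside}), a face whose stabilizer is strictly larger than $\langle g\rangle$ was already independent modulo $c_{g}$, and so is never a centre. Hence this step does not change $K^{g'}$ for any $g'\notin\langle g\rangle$.

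Finally, we apply Lemma~\ref{subdivision} to all of $K$ once more, with the original system of labels. The faces with nontrivial stabilizer are already independent, so the subcomplexes $K^{g}$ do not change. Now every face is independent, and $c_{g}\notin\Span\lambda(\tau)$ whenever $g$ fixes $\tau$. Since $\Nm_{g}V_{p}=0$, this is a $p$-labelling, and Theorem~\ref{realization} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rank} part {\it (ii)}]
The condition $n\geq p-1$ is necessary by Theorem~\ref{obstruction}. For the converse, consider the Fermat hypersurface
\begin{equation*}
Y=\{z_{0}^{p}+\dots+z_{p}^{p}=0\}\subset\PP^{p}.
\end{equation*}
It has dimension $p-1$ and canonical bundle $\mathcal{O}(-1)$, which is primitive since $p\geq3$. It admits a K\"ahler-Einstein metric by \cite{Tian}. Its automorphism group is finite, so this metric is unique \cite{BM}, and hence invariant.

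Let $G=(\Z/p)^{2}$ act diagonally on $\C^{p+1}$, by $p+1$ characters whose kernels are the $p+1$ subgroups of order $p$. The action preserves the affine cone over $Y$. The fixed space of a nontrivial element is a coordinate axis, which meets the cone only at the origin. Hence $G$ acts freely on the complement of the zero section in $\mathcal{O}_{Y}(-1)$.

Put $k=n-p+1$, and let $G$ act trivially on $\PP^{k}$ and on $\mathcal{O}_{\PP^{k}}(-k-1)$. The line bundle $\mathcal{O}_{Y}(-1)\boxtimes\mathcal{O}_{\PP^{k}}(-k-1)$ is isomorphic to the canonical bundle of the K\"ahler-Einstein manifold $Y\times\PP^{k}$, and it is primitive. Its unit circle bundle is therefore a simply connected Sasaki-Einstein manifold of dimension $2n+1$ \cite[Chapter 11]{BG}. The group $G$ acts freely on it by automorphisms, and the quotient is the required manifold.
\end{proof}

\end{document}
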